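\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bam}{\overline m}
\newcommand{\tF}{\widetilde F}
\newcommand{\sft}{\mathsf t}

\begin{document}

\title[Interfaces pinned near a wall]{Interfaces pinned near a wall:\\
all heights and all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 49J45, 82B26; Secondary 35B25, 35B44, 35J61.}
\keywords{Phase transitions, development by $\Gamma$-convergence, boundary
layer, Liouville equation.}

\begin{abstract}
We study the van der Waals functional in a cylinder whose base carries one pure
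phase and whose lateral boundary pins an interface close to the base. Bertini,
Butt\`a and Garroni computed its development by $\Gamma$-convergence in the
plane, for the quartic potential and well-prepared data pinned at or above a
critical height of order $\eps\log\eps^{-1}$. We show that the energy in excess
of the minimum has a $\Gamma$-limit for every pinning height, in every dimension,
for every smooth nondegenerate double well, and for data that need not be close
to the optimal profile. Below the critical height the interface forgets the datum
and converges to the solution of the Liouville equation that blows up at the
boundary. In the plane this proves the behaviour conjectured by those authors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Let $V$ be a double well potential vanishing at $\pm1$. As $\eps\to0$, the free
energy
\begin{equation}\label{E}
E_\eps(u)=\int\Big[\eps|\nabla u|^2+\frac1\eps V(u)\Big]
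\end{equation}
$\Gamma$-converges to $C_V=2\int_{-1}^1\sqrt V$ times the area of the interface
between the two phases \cite{mm}. Under Dirichlet conditions, part of this
interface may lie on the boundary \cite{ors}. The limit then says nothing about
the distance between the transition layer and the boundary, or about the shape
of the layer.

We examine these questions in a cylinder $\omega\times(0,+\infty)$, with
$\omega\subset\R^n$. The phase $-1$ is imposed on the base, called the
\emph{wall}, and the phase $+1$ at infinite height. The lateral datum makes its
transition at a small height $y_\eps$. The wall repels a layer at height $h$ with
an energy of order $e^{-\beta h/\eps}$, where $\beta=\sqrt{2V''(-1)}$, while a
deformation of amplitude $\eps$ costs an area of order $\eps^2$. The two effects
balance at the critical height $h_\eps=\frac2\beta\eps\log\eps^{-1}$.

This problem was introduced by Bertini, Butt\`a and Garroni \cite{bbg}. They take
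$\omega=(0,+\infty)$ and $V(u)=(u^2-1)^2$. They assume that
$(y_\eps-h_\eps)/\eps\to\alpha\in(-\infty,+\infty]$, and that the one-dimensional
energy of the datum is $C_V+o(\eps)$. They prove that the energy in excess of
$C_V$ per unit length, divided by $\eps^2$, $\Gamma$-converges to
\begin{equation}\label{Galpha}
\mc G^\alpha(\phi)=\int_0^{+\infty}\Big[\frac43\phi'^2+16e^{-4\alpha}e^{-4\phi}\Big]dx,
\qquad\phi(0)=0,
\end{equation}
where $y_\eps+\eps\phi$ is the height of the interface. For $\alpha=-\infty$ they
conjecture that the interface climbs to the critical height and then follows a
logarithmic profile. They also observe that in this regime the energy stored near
the pinning point diverges, so that their variational description breaks down.

We remove the restrictions on the height, the dimension and the potential, and we
drop the preparation of the datum. The minimal energy may then diverge, so we
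subtract it. The limit is the energy \eqref{Galpha}, or its $n$-dimensional
analogue, taken relative to a solution $\phi_*$ of the Liouville equation
\[
C_V\Delta\phi+\beta\lambda e^{-\beta\phi}=0\quad\text{in }\omega .
\]
At or above the critical height, the boundary value of $\phi_*$ is selected by a
problem in a half-plane. Below it, $\phi_*=-\infty$ on $\partial\omega$, whatever
the datum. In the setting of \cite{bbg} with $\alpha=-\infty$, the zero set of a
minimizer therefore lies at height
\begin{equation}\label{conj}
\tfrac12\eps\log\eps^{-1}+\tfrac\eps2\log\big(4\sqrt3\,x\big)+o(\eps),
\end{equation}
locally uniformly in $x>0$. This is the profile found in \cite[Section~2]{bbg} by
letting $\alpha\to-\infty$ in the minimizer of \eqref{Galpha}. If
$\omega\subset\R^2$ is bounded and simply connected, the same formula holds with
$2x$ replaced by the conformal radius of $\omega$ at $x$.

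Second order developments under Dirichlet conditions have recently been obtained
by Fonseca, Kreutz and Leoni \cite{fkl1,fkl2}, and for subquadratic wells by
Colasanto and Steinke \cite{cs}. There the correction to the energy is a boundary
integral involving the mean curvature. It vanishes for a flat wall and does not
depend on the shape of the layer. Exponential interactions also govern clusters
of layers, through the Toda system \cite{dkw,ww,cm}. For other half-space problems
and for interfaces with an endpoint see \cite{dwy,geng,bdg}.

The proof in \cite{bbg} rests on spectral estimates on vertical sections and on a
bound for the total energy, which we do not have. Instead we add a linear forcing
to the functional, locate the forced minimizers by the maximum principle, and
recover the $\Gamma$-limit by convex duality. The last step is in the spirit of
Mosco's theorem on Legendre transforms \cite{mosco} and of the G\"artner--Ellis
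theorem. Our barriers combine an explicit profile adapted to the wall with the
perturbation of Fife and McLeod \cite{fm}. They are used through the sliding method
\cite{bn}, and they give a lower bound on the height modelled on the
Keller--Osserman estimate \cite{keller,osserman}.

\section{The main result}
\label{sec:2}

Let $V\in C^\infty(\R)$ be positive except at $\pm1$, with $V(\pm1)=0$,
$V''(\pm1)>0$ and $\liminf_{|s|\to\infty}V(s)/s^2>0$. No symmetry is assumed. The
instanton $\bam$ solves $\bam'=\sqrt{V(\bam)}$, $\bam(0)=0$. We write
$\bam_z(y)=\bam(y-z)$, also when $z$ is a function of $x$. Set
\[
\sigma=\frac{C_V}2,\qquad\beta=2\mu=\sqrt{2V''(-1)},\qquad
B=\beta\lim_{y\to-\infty}e^{-\beta y}(1+\bam(y))^2 .
\]
For the quartic potential, $\sigma=\frac43$, $\beta=4$ and $B=16$.

The section $\omega$ is either a bounded domain of $\R^n$, $n\ge1$, with smooth
boundary, or the half-line $(0,+\infty)$. The distance from $\partial\omega$ is
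denoted by $d$. We stretch the vertical variable by $\eps^{-1}$ and translate it
so that the wall is at $y=-\ell_\eps$. We assume
\begin{equation}\label{lambda}
\eps^{-2}Be^{-\beta\ell_\eps}\to\lambda\in[0,+\infty).
\end{equation}
With $\mc F(m)=\int_\R[m'^2+V(m)]\,dy$, the rescaled excess energy is
\begin{equation}\label{F}
F_\eps(u)=\int_\omega e_u\,dx,\qquad
e_u(x)=\int_\R|\nabla_xu|^2dy+\eps^{-2}\big[\mc F(u(x,\cdot))-C_V\big].
\end{equation}
Let $\chi(y)=\operatorname{sgn}y$. Let $X$ be the set of functions $u$ with
$u-\chi\in L^2(K\times\R)$ for all compact $K\subset\omega$, with the topology of
these norms. We use \eqref{F} when $u-\chi$ and $\nabla u$ are in
$L^2(\omega'\times\R)$ for all bounded $\omega'\subset\omega$ and
\[
u=-1\ \text{ for }y\le-\ell_\eps,\qquad u=w_\eps\ \text{ on }\partial\omega\times\R .
\]
Elsewhere on $X$ we set $F_\eps=+\infty$.

The datum $w_\eps\colon\partial\omega\times\R\to[-1,1]$ is continuous, equals $-1$
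for $y\le-\ell_\eps$, and tends to $1$ uniformly as $y\to+\infty$. We assume
$F_\eps\not\equiv+\infty$ and
\begin{equation}\label{tail}
\sup_{x\in\partial\omega}\|w_\eps(x,\cdot)-\chi\|_{L^2(\R)}\le e^{o(1/\eps)} .
\end{equation}
Condition \eqref{tail} serves only to control the $L^2$ norm of the tails. We
consider two regimes.
\begin{itemize}
\item[(C)] \emph{Critical} ($\lambda>0$) \emph{or supercritical} ($\lambda=0$).
The data converge uniformly to a function $w$ that is continuous on
$\partial\omega\times[-\infty,+\infty]$ and nondecreasing in $y$, with
$w(x,\pm\infty)=\pm1$.
\item[(S)] \emph{Subcritical.} Here $\lambda>0$, and $w_\eps\to1$ uniformly on
$\partial\omega\times[-M,+\infty)$ for every $M$.
\end{itemize}
In case (C) the effective pinning height is given by the following result.

\begin{proposition}\label{half}
Let $w\colon\R\to[-1,1]$ be continuous and nondecreasing, with
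$w(\pm\infty)=\pm1$. There is exactly one continuous
$W\colon[0,+\infty)\times\R\to[-1,1]$ such that
\begin{equation}\label{W}
2\Delta W=V'(W)\ \text{ for }t>0,\quad W(0,\cdot)=w,\quad
\lim_{y\to\pm\infty}W(t,y)=\pm1\ \text{ uniformly in }t .
\end{equation}
There is $z(w)\in\R$ such that $\|W(t,\cdot)-\bam_{z(w)}\|_\infty\to0$ as
$t\to+\infty$. The map $z$ is continuous for the uniform norm.
\end{proposition}

For $x\in\partial\omega$, put $g(x)=z(w(x,\cdot))$ in case (C) and $g(x)=-\infty$
in case (S). If $\omega$ is bounded, let $\phi_*$ be the solution of
\begin{equation}\label{liou}
2\sigma\Delta\phi_*+\beta\lambda e^{-\beta\phi_*}=0\ \text{ in }\omega,\qquad
\phi_*=g\ \text{ on }\partial\omega .
\end{equation}
For $g=-\infty$ we use the classical fact that, in a smooth bounded domain,
$\Delta v=e^v$ has a unique solution tending to $+\infty$ at the boundary, and
that $v+2\log d$ is bounded \cite{lm1,lm2}. Thus $\phi_*=\frac2\beta\log d+O(1)$
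in case (S). On the half-line we take the solution
\[
\phi_*(x)=\frac2\beta\log\Big(e^{\beta g/2}+\frac\beta2\sqrt{\lambda/\sigma}\;x\Big).
\]
Let $\mc H$ be the completion of $C_c^\infty(\omega)$ for the norm
$\|\nabla\psi\|_{L^2}$. On $\mc H$ define
\begin{equation}\label{G}
\mc G(\psi)=\int_\omega\Big[\sigma|\nabla\psi|^2+
\lambda e^{-\beta\phi_*}\big(e^{-\beta\psi}-1+\beta\psi\big)\Big]dx .
\end{equation}

\begin{theorem}\label{main}
Assume \textup{(C)} or \textup{(S)}, and set $\tF_\eps=F_\eps-\min F_\eps$.

\noindent\emph{(Compactness)} If $\limsup_\eps\tF_\eps(u_\eps)<+\infty$, then a
subsequence of $u_\eps$ converges in $X$ to $\bam_{\phi_*+\psi}$ for some
$\psi\in\mc H$.

\noindent\emph{($\Gamma$-convergence)} For every $\psi\in\mc H$:
\begin{itemize}
\item[(i)] if $u_\eps\to\bam_{\phi_*+\psi}$ in $X$, then
$\liminf_\eps\tF_\eps(u_\eps)\ge\mc G(\psi)$;
\item[(ii)] there are $u_\eps\to\bam_{\phi_*+\psi}$ in $X$ with
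$\lim_\eps\tF_\eps(u_\eps)=\mc G(\psi)$.
\end{itemize}

\noindent\emph{(Minimizers)} Any minimizers of $F_\eps$ converge to
$\bam_{\phi_*}$ in $X$, and uniformly on $K\times\R$ for every compact
$K\subset\omega$.
\end{theorem}

Taking $\ell_\eps=\frac2\beta\log\eps^{-1}$ in case (S), so that $\lambda=B$, we
obtain \eqref{conj}.

\begin{remark}
Consider nondecreasing data, independent of $x$, with
$\sup_\eps\mc F(w_\eps)<+\infty$ and a zero at the unscaled height $y_\eps$. The
theorem covers them up to subsequences, whatever $y_\eps$ is. Indeed, the energy
bound makes the recentred data equicontinuous, with uniform limits at
$\pm\infty$. If $(y_\eps-h_\eps)/\eps\to-\infty$, then (S) holds with
$\ell_\eps=h_\eps/\eps$. Otherwise (C) holds along a subsequence with
$\ell_\eps=y_\eps/\eps$.
\end{remark}

\begin{remark}
Data with values in $[-1,1]$ that satisfy the hypotheses of
\cite[Theorem~2.1]{bbg} fall under (C), by Lemma~\ref{oned} below. For them
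$w=\bam$, $g=0$, $\lambda=16e^{-4\alpha}$, and
$\mc G(\phi-\phi_*)=\mc G^\alpha(\phi)-\min\mc G^\alpha$. For such data \cite{bbg}
also gives the limit of $\min F_\eps$, and convergence up to $x=0$. We do not
study $\min F_\eps$. Nor do we treat non-monotone limits $w$ in case (C), since
our proof of uniqueness for \eqref{W} needs monotonicity. The data $w_\eps$
themselves need not be monotone in either regime.
\end{remark}

Section~\ref{sec:3} collects one-dimensional facts, and Section~\ref{sec:4}
constructs the barriers. Section~\ref{sec:5} uses them to locate the interfaces
of forced solutions. Compactness is proved in Section~\ref{sec:6} and
$\Gamma$-convergence in Section~\ref{sec:7}. Proposition~\ref{half} is proved in
Appendix~\ref{sec:a}, which relies only on Sections~\ref{sec:3} and~\ref{sec:4}.

\section{One-dimensional problem}
\label{sec:3}

Let $f$ be the smooth square root of $V$ that is positive on $(-1,1)$, so that
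$f'(-1)=\mu$. Recall that $\bam'=f(\bam)$ is comparable to $1-|\bam|$ and to an
exponential at each end. For $|m|\le1$ with $m-\chi\in L^2$,
\begin{equation}\label{MM}
\mc F(m)-C_V=\int_\R\big(m'-f(m)\big)^2dy .
\end{equation}
Let $G(s)=\sigma^{-1}\int_{-1}^sf$ on $[-1,1]$, extended by $0$ to the left and by
$1$ to the right. We measure the position of a profile by
\[
\Phi(m)=\int_\R\big[G(\bam)-G(m)\big]dy,\qquad\text{so that }\Phi(\bam_z)=z .
\]
Since $G'(s)\le C|s\pm1|$ for both signs, $\Phi$ is continuous on $\chi+L^2(\R)$,
and $u\mapsto\Phi(u(x,\cdot))$ is continuous from $X$ to $L^1_{\rm loc}(\omega)$.
Moreover,
\begin{equation}\label{Gco}
(s-t)^2\le C|G(s)-G(t)|\qquad\text{for }s,t\in[-1,1].
\end{equation}

\begin{lemma}\label{oned}
If $|m_j|\le1$, $m_j-\chi\in L^2$ and $\mc F(m_j)\to C_V$, then
$m_j-\bam_{\Phi(m_j)}\to0$ in $L^2$ and in $L^\infty$.
\end{lemma}

\begin{proof}
Translate so that $m_j(0)=0$. By \eqref{MM} and Gronwall's lemma, $m_j\to\bam$
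locally uniformly. By lower semicontinuity, the energy of $m_j$ in $\{|y|>Y\}$ is
small when $Y$ and then $j$ are large. Hence $m_j$ stays close to $\chi$ there,
and $V(m_j)$ controls $|m_j-\chi|^2$. Thus $m_j-\bam\to0$ in both norms, and
$\Phi(m_j)\to0$.
\end{proof}

Define $N$ by $N(e^{\mu\zeta})=\bam(\zeta)$ and $N(0)=-1$. Its inverse is
\[
s\mapsto(1+s)\exp\int_0^s\Big(\frac\mu{f(t)}-\frac1{1+t}\Big)dt,
\]
and the integrand is smooth at $-1$. So $N$ is a diffeomorphism of $[0,+\infty)$
onto $[-1,1)$, and $B=\beta N'(0)^2$. We have
\begin{equation}\label{N}
\mu\xi N'=f(N),\qquad 2\mu^2(\xi N'+\xi^2N'')=V'(N).
\end{equation}
In particular $N'$, $N''$, $N'''$ are bounded, and
$|N''(e^{\mu\zeta})|\le C\bam'(\zeta)$ for $\zeta\ge0$.

We need two correctors for the operator $\mc J=-2\partial_\zeta^2+V''(\bam)$. The
first is $Y_1=-\frac12\zeta\bam'$, which solves $\mc JY_1=V'(\bam)$. For the
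second, set
\[
h(\zeta)=8\mu^2N''(e^{\mu\zeta})+\sigma^{-1}\beta B\,\bam'(\zeta).
\]
Since $\int\bam'^2=\sigma$, we have
$\int h\bam'=8\mu^2\int_0^\infty N''N'\,d\xi+\beta B=0$. Hence
\[
Y_2(\zeta)=-\frac12\bam'(\zeta)\int_0^\zeta\bam'(s)^{-2}\int_{-\infty}^sh\bam'\;ds
\]
solves $\mc JY_2=h$. The inner integral is $O(\bam'(s))$ for $s\le0$ and
$O(\bam'(s)^2)$ for $s\ge0$. Therefore $Y_2$, $Y_2'$, $Y_2''$ are bounded, and
$|Y_2|\le C\zeta\bam'$ for $\zeta\ge0$.

\section{Barriers}
\label{sec:4}

In the first two lemmata the horizontal variable is also stretched by
$\eps^{-1}$. Given $\ell\in(0,+\infty]$, an open set $A\subset\R^n$ and a smooth
forcing $\rho(x)$, set
\[
\mc LU=-2\Delta U+V'(U)+\sigma^{-1}\rho f(U).
\]
A \emph{solution} over $A$ is a continuous $U\colon\overline A\times\R\to[-1,1]$
with $\mc LU=0$ in $A\times(-\ell,+\infty)$, with $U=-1$ for $y\le-\ell$, and with
$U\to\pm1$ as $y\to\pm\infty$, uniformly for bounded $x$.

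Let $\theta$, $\gamma\ge0$ and $q>0$ be $C^2$ functions on $\overline A$. For
$y\ge-\ell$ put
\[
\zeta=y-\theta,\qquad a=e^{-\mu(\ell+\theta)},\qquad
\xi=2a\sinh\mu(y+\ell)=e^{\mu\zeta}-ae^{-\mu(y+\ell)} .
\]
With $\nu\in(0,\frac12]$ to be chosen, the barriers are
\begin{equation}\label{b}
b^\pm=N(\xi)+\gamma Y_1(\zeta)+a^2Y_2(\zeta)\pm Q,\qquad
Q=q+\|Y_2\|_\infty a^2e^{-\nu\mu(y+\ell)} .
\end{equation}
For $\ell=+\infty$ we understand $a=0$ and $\xi=e^{\mu\zeta}$. The errors are
measured by
\begin{align*}
\Lambda&=a^2+|\nabla\theta|^2+|\Delta\theta|+\gamma+|\rho|,\\
\mc E&=\Lambda(\Lambda+a^\nu)+\big|\gamma-|\nabla\theta|^2\big|+|\Delta\gamma|
+|\nabla\gamma||\nabla\theta| .
\end{align*}

\begin{lemma}\label{barrier}
There are $\nu$, $c_*$, $C_*>0$, depending only on $V$, with the following
property. Suppose that, for one choice of the sign,
\begin{equation}\label{hyp}
\Lambda+q\le c_*,\qquad\mc E+|\Delta q|\le c_*q,\qquad
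\pm\big(2\sigma\Delta\theta+\beta Ba^2+\rho\big)\ge C_*q .
\end{equation}
\begin{itemize}
\item[(i)] Then $\pm\mc Lb^\pm>0$ and
$|b^\pm-\bam_\theta\mp q|\le C(a+\gamma)$. For the upper sign, $b^+\ge-1+q$.
\item[(ii)] Let $A$ be bounded and let $U$ be a solution. Suppose
$\pm(b^\pm(x,y')-U(x,y))>0$ whenever $x\in\partial A$, $y,y'\ge-\ell$ and
$\pm(y'-y)\ge0$. Then $\pm(b^\pm-U)>0$ for $x\in A$, $y\ge-\ell$.
\end{itemize}
In \textup{(ii)}, $b^+$ may also be the barrier built with $a=0$.
\end{lemma}

\begin{proof}
We have $\nabla_x\xi=-\mu\xi\nabla\theta$, $\xi_{yy}=\mu^2\xi$ and
$\xi_y^2=\mu^2(\xi^2+4a^2)$. By \eqref{N}, $b_0=N(\xi)$ satisfies the exact
identity
\[
-2\Delta b_0+V'(b_0)=2f(b_0)\Delta\theta-|\nabla\theta|^2V'(b_0)-8\mu^2a^2N''(\xi).
\]
Since $|\xi-e^{\mu\zeta}|\le a$, replacing $\xi$ by $e^{\mu\zeta}$ on the right
causes an error $O(a\Lambda)$. The function $p=\gamma Y_1+a^2Y_2$ satisfies
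\[
p=O(\Lambda),\qquad\Delta_xp=O(\mc E),\qquad\mc Jp=\gamma V'(\bam)+a^2h .
\]
Taylor's formula therefore gives
\begin{equation}\label{res}
\mc L(b_0+p)=\sigma^{-1}\bam'(\zeta)\big(2\sigma\Delta\theta+\beta Ba^2+\rho\big)+O(\mc E).
\end{equation}

There are $c_0,Z>0$ such that $V''\ge4c_0$ in a fixed neighbourhood of
$\{\bam(\zeta):|\zeta|\ge Z\}$. If $\nu$ and $c_*$ are small, then
$|\Delta Q|\le c_0Q$. For $|\zeta|\le Z$ we have
$Q\le q+Ca^{2+\nu}\le q+C\mc E$. Hence
\[
\pm\big[\mc Lb^\pm-\mc L(b_0+p)\big]\ge c_0q-Cq\,\mathbf 1_{\{|\zeta|\le Z\}}-C\mc E .
\]
Together with \eqref{res}, this gives $\pm\mc Lb^\pm>0$ for $C_*$ large and $c_*$
small. The bound on $b^\pm-\bam_\theta\mp q$ is immediate from \eqref{b}.

Next we check the range of the barriers. Note that $b^\pm\to1\pm q$ as
$y\to+\infty$, and that $b^\pm\to-1\pm q$ as $y\to-\infty$ if $\ell=+\infty$.
\begin{itemize}
\item We have $b^+\ge-1+q$. This is clear for $\zeta\ge0$. For $\zeta\le0$ we have
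$Y_1\ge0$ and $1+N(\xi)\ge a(y+\ell)/C$, whereas $a^2Y_2+Q-q\ge-Ca^2(y+\ell)$.
\item At the wall, $b^-\le-1+C\gamma a^{1/2}-q<-1$.
\item We have $b^-\le1-q/2$. This is clear for $\zeta\le0$. For $\zeta\ge0$ we have
$Y_1\le0$ and $1-b_0\ge\bam'/C$. So $a^2Y_2$ can exceed $1-b_0$ only if
$\zeta\ge1/(Ca^2)$, and there it is $O(a^4)=O(\mc E)$.
\end{itemize}

To prove (ii), consider $b^+(x,y+\tau)-U(x,y)$, or $U(x,y+\tau)-b^-(x,y)$, for
$\tau\ge0$ and $y\ge-\ell$. This function is positive over $\partial A$, at the
wall, and near $y=\pm\infty$. It is positive everywhere if $\tau$ is large. At the
largest $\tau$ for which it has a zero, the zero would be an interior minimum.
This contradicts $\pm\mc Lb^\pm>0$.
\end{proof}

The next estimate holds regardless of the lateral datum. We denote balls of $\R^n$
by $D_R$.

\begin{lemma}\label{KO}
There is $C=C(V,n)$ such that, if $\ell<+\infty$, $\rho=0$, $R\ge C$, and $U$ is
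a solution over $D_R(0)$, then
\[
U(0,y)\le\bam\big(y+\ell-\mu^{-1}\log R+C\big)+C/R\qquad\text{for all }y .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that $U(x_0,y)\to-1$ as $R-|x_0|\to\infty$, uniformly for
bounded $y+\ell$ and uniformly in $U$. For $E\in(0,1)$ let $m_E$ solve
$m'=\sqrt{V(m)+E(2-m)}$, $m(0)=-1$. It reaches $1$ at a finite time $T$, and
$2m_E''=V'(m_E)-E$. For small $\delta=\delta(E)$ and $0\le\tau\le T$, the function
\[
m_E\big(y+\ell+\delta|x-x_0|^2+\tau\big)
\]
is a strict supersolution on the compact set where $y\ge-\ell$ and its argument
is at most $T$. If $R-|x_0|>\sqrt{T/\delta}$, we can slide $\tau$ from $T$ to $0$,
because $U<1$. This gives $U(x_0,y)\le m_E(y+\ell)$ for $0\le y+\ell\le T$. As
$E\to0$, $T\to\infty$ and $m_E\to-1$ locally uniformly.

\emph{Step 2.} Choose $\theta$ so that $a=kR/(R^2-|x|^2)$. Take $\gamma=0$,
$q=\beta Ba^2/(2C_*)$ and $A=\{x\in D_R:a<a_0\}$. Then
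\[
|\nabla\theta|^2+|\Delta\theta|\le Ck^{-2}a^2,\qquad
\mc E+|\Delta q|\le C(a^\nu+k^{-2})a^2 .
\]
Thus \eqref{hyp} holds with the upper sign, for a fixed small $a_0$ and all large
$k$. Over $\partial A$, $b^+$ is a function of $y+\ell$ that does not depend on
$k$ or $R$. It is at least $-1+q$, and it exceeds $1$ for large $y+\ell$. The set
$\partial A$ is at distance at least $k/(2a_0)$ from $\partial D_R$. By Step~1,
the hypothesis of Lemma~\ref{barrier}(ii) holds once $k$ is large. Evaluating
$U<b^+$ at $x=0$, where $a=k/R$, gives the claim.
\end{proof}

We now return to the macroscopic variable $x\in\omega$. We consider forcings
\begin{equation}\label{r}
r_\eps=r+\tilde r_\eps,\qquad r,\tilde r_\eps\in C_c^\infty(\omega),\qquad
\tilde r_\eps\overset*\rightharpoonup0\text{ in }L^\infty,
\end{equation}
with supports in a fixed compact subset of $\omega$. Let $U_\eps$ be solutions
over $\omega$, in the sense above after rescaling, of
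\begin{equation}\label{EL}
-2\eps^2\Delta_xU-2U_{yy}+V'(U)+\eps^2\sigma^{-1}r_\eps f(U)=0 .
\end{equation}
We assume \eqref{lambda}, allowing $\ell_\eps=+\infty$ for the moment. On the
half-line we also require that, for each $\eps$, there be $R_j\to+\infty$ and
$z_j$ with
\begin{equation}\label{infty}
\|U_\eps(R_j,\cdot)-\bam_{z_j}\|_\infty\to0,\qquad z_j=o(R_j^{1/2}).
\end{equation}
For a smooth bounded open set $A$, let $d_A$ be the distance from $\partial A$.
Let $\tilde d_A$ be smooth on $\overline A$, positive in $A$, equal to $d_A$ near
$\partial A$, and such that $|\nabla\tilde d_A|\le1$. For the half-line,
$\tilde d_A=x$.

\begin{lemma}\label{comp}
There are $c,K_0,\kappa_0,C>0$, depending only on $V$, with the following
property. Let $A\subset\omega$ be smooth and bounded, or $A=\omega=(0,+\infty)$.
Let $\theta_0\in C^3(\overline A)$ satisfy
\begin{equation}\label{strict}
\pm\big(2\sigma\Delta\theta_0+\beta\lambda e^{-\beta\theta_0}+r\big)>0
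\quad\text{on }\overline A .
\end{equation}
If $A=(0,+\infty)$, suppose also that $\theta_0=z\mp k\sqrt{1+x}$ for large $x$,
with $k>0$, and, for the upper sign, that \eqref{strict} holds with $\lambda$
replaced by $0$. Let $L\ge0$ and $0<\kappa\le\kappa_0$, and suppose that
\[
\pm(U_\eps-\bam_{\theta_0})\le\kappa/2\quad\text{over }\{d_A=L\eps\},
\text{ for small }\eps .
\]
Then, with $q_\eps=\kappa e^{-c(\tilde d_A/\eps-L)}$,
\begin{equation}\label{concl}
\pm\Big(U_\eps-\bam\big(y-\theta_0\pm K_0(2\kappa-q_\eps)\big)\Big)\le q_\eps+o(1)
\end{equation}
uniformly over $\{d_A\ge L\eps\}$. In particular
$\pm(U_\eps-\bam_{\theta_0})\le C\kappa$ there, for small $\eps$.
\end{lemma}

\begin{proof}
Take $4c^2=c_*$ and $K_0=C_*/(\sigma c^2)$. Let $\varpi=1$ if $A$ is bounded, and
$\varpi=(1+x)^{-3/2}$ otherwise. The left side of \eqref{strict} is at least
$\delta\varpi$ for some $\delta>0$. On the half-line we work on $(L\eps,R_j)$ and
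add $\kappa e^{-c(R_j-x)/\eps}$ to $q_\eps$. By \eqref{infty}, the boundary
hypothesis also holds at $R_j$ for large $j$. The estimates below are uniform in
$j$, and we let $j\to\infty$ at the end. For the upper sign on the half-line we
use the barrier with $a=0$.

Let $\psi_\eps\in\mc H$ solve $2\sigma\Delta\psi_\eps=-\tilde r_\eps$. By
$W^{2,p}$ estimates, $\psi_\eps\to0$ in $C^1(\overline\omega)$. On the half-line it
is constant beyond the supports. We apply Lemma~\ref{barrier} in the variable
$x/\eps$, with
\[
\theta=\theta_0+\psi_\eps\pm K_0(q_\eps-2\kappa),\qquad
\gamma=\eps^2|\nabla\theta_0|^2,\qquad q=q_\eps+\frac{\delta\eps^2\varpi}{2C_*},
\qquad\rho=\eps^2r_\eps .
\]
For small $\eps$,
\[
\eps|\nabla q_\eps|\le cq_\eps,\qquad\eps^2|\Delta q_\eps|\le2c^2q_\eps,\qquad
\eps^2\Delta q_\eps\ge\tfrac12c^2q_\eps-o(\eps^2\varpi).
\]
The last bound holds because $q_\eps$ is exponentially small wherever
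$\tilde d_A\ne d_A$. We also have $a=O(\eps)$, and on the half-line $a/\eps$ decays
faster than any power of $x$. It follows, with $C$ depending only on $V$, that
\[
\Lambda\le O(\eps^2\varpi^{2/3})+Cq_\eps,\qquad
\mc E\le o(\eps^2\varpi)+(C\kappa+o(1))q_\eps .
\]
The term $\pm K_0(q_\eps-2\kappa)$ changes $a^2$ in the favourable direction,
since $q_\eps\le2\kappa$. Hence the left side of the third condition in
\eqref{hyp} is at least $(\delta-o(1))\eps^2\varpi+C_*q_\eps$. So \eqref{hyp} holds
if $\kappa_0$ is small.

On the lateral boundary $q\ge\kappa$, so Lemma~\ref{barrier}(i) gives
$\pm(b^\pm-\bam_{\theta_0})\ge\kappa-o(1)$. As $\bam$ is increasing,
Lemma~\ref{barrier}(ii) applies and yields \eqref{concl} above the wall. Below the
wall \eqref{concl} is trivial.
\end{proof}

Fix $\kappa_1>0$ such that $V''(s)>0$ for $1-\kappa_1\le|s|\le1$. We decrease
$\kappa_0$ so that $\kappa_0$ and $C\kappa_0$ are less than $\kappa_1/2$. The
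choice $\ell=+\infty$, $\gamma=\rho=0$, $q=\kappa_0e^{-ct}$, $\theta=\mp(M-K_0q)$
in Lemma~\ref{barrier} shows that
\begin{equation}\label{S}
S_M^\pm(t,y)=\bam\big(y\pm(M-K_0\kappa_0e^{-ct})\big)\pm\kappa_0e^{-ct}
\end{equation}
are a supersolution and a subsolution of $2\Delta U=V'(U)$ in $\{t>0\}$.

\section{Convergence of the interfaces}
\label{sec:5}

The functional $\mc G$ is strictly convex and lower semicontinuous on $\mc H$.
For $r\in C_c^\infty(\omega)$, the supremum
\[
\mc G^*(r)=\sup_{\psi\in\mc H}\Big[\int_\omega r\psi-\mc G(\psi)\Big]
\]
is attained at a unique $\psi^r$. Let $\bar\psi\in\mc H$ solve
$-2\sigma\Delta\bar\psi=|r|$. It is bounded, continuous, and zero on
$\partial\omega$. Truncation at $\pm\bar\psi$ shows that $|\psi^r|\le\bar\psi$.
Therefore $\phi^r=\phi_*+\psi^r$ is smooth in $\omega$, differs from $\phi_*$ by a
bounded function, has boundary value $g$, and solves
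\begin{equation}\label{phir}
2\sigma\Delta\phi^r+\beta\lambda e^{-\beta\phi^r}+r=0 .
\end{equation}

\begin{proposition}\label{conv}
Assume \textup{(C)} or \textup{(S)}. Let $U_\eps$ be solutions of \eqref{EL} with
forcings \eqref{r} and lateral data $w_\eps$. On the half-line assume also
\eqref{infty}. Then $U_\eps(x,\cdot)-\bam_{\phi^r(x)}\to0$ in $L^\infty(\R)$ and in
$L^2(\R)$, locally uniformly in $x\in\omega$.
\end{proposition}

\begin{proof}
If $\omega$ is bounded, let $\sft$ solve $-\Delta\sft=1$ with zero boundary
values. On the half-line let $\sft=\sqrt{1+x}-1$. Let $\hat d$ be smooth, with
$0<\hat d\le1$ and $|\nabla\hat d|\le1$ in $\omega$, equal to $d$ near
$\partial\omega$, and constant for large $x$ on the half-line.

\smallskip\noindent\emph{Step 1: bounds near the boundary in case} (C).
Let $\tilde g$ be smooth on $\overline\omega$, and constant on the half-line. For
large $k$, the function $\theta_0=\tilde g\mp k\sft$ satisfies the conditions of
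Lemma~\ref{comp} with $A=\omega$ and the sign $\pm$.

First take $\tilde g=\mp M$ with $M$ large, $\kappa=\kappa_0$ and $L=0$. Then
\eqref{concl} holds up to the boundary. In particular,
\begin{equation}\label{apriori}
\pm\big(U_\eps-\bam(y\pm(M+k\sft))\big)\le C\kappa_0\quad\text{over }\overline\omega .
\end{equation}

Now fix $L$, and let $d(x_\eps)=L\eps$ with $x_\eps\to x_0\in\partial\omega$.
Dilate the variable $x$ by $\eps^{-1}$ around the boundary point nearest to
$x_\eps$. The rescaled functions have bounded Laplacian and uniformly convergent
boundary data. So a subsequence converges, locally uniformly up to the boundary,
to a solution of $2\Delta U=V'(U)$ in a half-space $\{t>0\}$ with datum
$w(x_0,\cdot)$. By \eqref{concl}, this solution lies between $S^-_{M'}$ and
$S^+_{M'}$ for some $M'$. By Lemma~\ref{halfspace}(a), it is the solution
$W_{x_0}$ of \eqref{W} with datum $w(x_0,\cdot)$. Using \eqref{concl} again for
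large $|y|$, we get
\[
\limsup_{\eps\to0}\|U_\eps(x_\eps,\cdot)-W_{x_0}(L,\cdot)\|_\infty\le\kappa_0e^{-cL}.
\]
By Lemma~\ref{halfspace}(b), $W_{x_0}(L,\cdot)\to\bam_{g(x_0)}$ as $L\to\infty$,
uniformly in $x_0$.

Given a small $\kappa$, choose $\tilde g$ with $|\tilde g-g|\le\kappa$ on
$\partial\omega$. For $L$ large and $\eps$ small we then have
$|U_\eps-\bam_{\tilde g}|\le C\kappa$ over $\{d=L\eps\}$. A second application of
Lemma~\ref{comp} gives
\begin{equation}\label{bC}
\pm\big(U_\eps-\bam_{\tilde g\mp k\sft}\big)\le C\kappa\quad\text{over }\{d\ge L\eps\}.
\end{equation}

\smallskip\noindent\emph{Step 2: bounds near the boundary in case} (S).
For $\eta\in(0,1)$ let
\[
\theta_\eta=\tfrac2\beta\log(\hat d+\eta)+M+k\sft .
\]
Near $\partial\omega$ we have
$\Delta\log(\hat d+\eta)\le-\frac12(\hat d+\eta)^{-2}+C$. Thus we can choose $M$,
and then $k$, independently of $\eta$, so that $\theta_\eta$ satisfies
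\eqref{strict} with the lower sign. By (S), the boundary hypothesis of
Lemma~\ref{comp} holds with $L=0$ for every $\kappa$. Hence
\begin{equation}\label{bS1}
U_\eps\ge\bam_{\theta_\eta}-o(1)\quad\text{over }\overline\omega .
\end{equation}
Since $\lambda>0$, we have $\ell_\eps=\mu^{-1}\log\eps^{-1}+O(1)$. Apply
Lemma~\ref{KO} on the ball of radius $d(x)/2$ around $x$, whenever this ball
misses the supports of the $r_\eps$. This gives
\begin{equation}\label{bS2}
U_\eps(x,y)\le\bam\big(y-\tfrac2\beta\log d(x)+C\big)+C\eps/d(x)
\end{equation}
for small $\eps$, with $C$ independent of $x$.

\smallskip\noindent\emph{Step 3: uniform convergence.}
Let $p=C_0+p_0+p_1$. Here $p_0=\sft$ if $\omega$ is bounded, and
$p_0=(1+x)^{3/4}$ on the half-line. We take $p_1=0$ in case (C) and
$p_1=-\log\hat d$ in case (S). In case (S), $e^{-\beta\phi^r}\ge d^{-2}/C$ near
$\partial\omega$. So in both cases there is $C_1>0$ with
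\[
2\sigma\Delta p<C_1\lambda e^{-\beta\phi^r}\quad\text{in }\omega .
\]
Take $C_0=2C_1/\beta^2$. For small $\delta>0$,
\[
\beta(e^{\beta\delta p}-1)\ge\beta(1-e^{-\beta\delta p})\ge C_1\delta .
\]
By \eqref{phir}, $\theta_0=\phi^r\mp\delta p$ then satisfies \eqref{strict} in
$\omega$ with the sign $\pm$.

Fix $\delta$ and $\kappa$. Let $A=\{d>\eta\}$, or $A=(\eta,R)$ on the half-line.
We claim that, for $\eta$ small, $R$ large and then $\eps$ small,
\[
\pm\big(U_\eps-\bam_{\phi^r\mp\delta p}\big)\le C\kappa\quad\text{over }\partial A .
\]
On $\{d=\eta\}$ in case (C), this follows from \eqref{bC}, because $\phi^r$ is
continuous up to the boundary. On $\{d=\eta\}$ in case (S), it follows from
\eqref{bS1} and \eqref{bS2}, because $\phi^r=\frac2\beta\log\eta+O(1)$ there and
$p\to+\infty$ as $\eta\to0$. At $x=R$ the same estimates bound the position by
$O(R^{1/2})$, while $p\ge R^{3/4}$ and $\phi^r=O(\log R)$.

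Lemma~\ref{comp} extends the two inequalities to $A$, with a larger $C$ depending
only on $V$. Letting $\kappa,\delta\to0$ gives the convergence in $L^\infty$.

\smallskip\noindent\emph{Step 4: the tails.}
By \eqref{apriori} or \eqref{bS1}, we have $U_\eps\ge1-\kappa_1$ for
$y\ge\Theta(x)=M'+k\sft(x)$, with some $M'>0$. For a small fixed $c'>0$, the
function
\[
v=\big(1-U_\eps-2e^{-c'(y-\Theta)}\big)_+
\]
vanishes for $y\le\Theta$ and satisfies $\eps^2\Delta_xv+v_{yy}\ge2c'^2v$ weakly in
$\omega\times\R$. Let $\varphi\in C_c(\R)$ with $\varphi\ge0$ and
$\|\varphi\|_{L^2}=1$. The convolution $v*\varphi$ in $y$ is a bounded
subsolution of the same inequality. Its boundary values are at most the left side
$H_\eps$ of \eqref{tail}. The maximum principle gives
$v*\varphi\le H_\eps e^{-c'\hat d/\eps}$. Taking the supremum over $\varphi$,
\[
\|v(x,\cdot)\|_{L^2}\le H_\eps e^{-c'\hat d(x)/\eps}\to0\quad\text{locally uniformly.}
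\]
Thus $\int_Y^\infty(1-U_\eps)^2dy\le Ce^{-2c'Y}+o(1)$ on compact subsets of
$\omega$.

In case (C) the lower tail is treated in the same way, using $1+U_\eps$, which
vanishes at and below the wall. In case (S) we apply this argument on a ball
compactly contained in $\omega$. There Step~3 gives $U_\eps\le-1+\kappa_1$ for
$y\le-M'$, and $H_\eps$ is replaced by $2\ell_\eps^{1/2}$. Together with Step~3,
this proves the convergence in $L^2$.
\end{proof}

\section{Compactness}
\label{sec:6}

We write $\Phi(u)$ for the function $x\mapsto\Phi(u(x,\cdot))$. For
$r\in C_c^\infty(\omega)$ set
\begin{equation}\label{Fstar}
F_\eps^*(r)=\sup_u\Big[\int_\omega r\,\Phi(u)-\tF_\eps(u)\Big].
\end{equation}

\begin{lemma}\label{exist}
Let $\eps$ be small, depending only on $\sup|r|$ and on a compact set containing
the support of $r$. Then $F_\eps-\int r\Phi$ has a minimizer $U_\eps^r$. Every
minimizer is a solution of \eqref{EL} with $r_\eps=r$, and on the half-line it
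satisfies \eqref{infty}.
\end{lemma}

\begin{proof}
Truncation at $\pm1$ leaves $\Phi$ unchanged, and it lowers $F_\eps$ unless
$|u|\le1$. So assume $|u|\le1$. Since $\int V(u)\,dy\le C_V+\eps^2e_u$,
\begin{equation}\label{grad}
|\nabla\Phi(u)|\le\sigma^{-1}\int f(u)|\nabla_xu|\,dy\le C\big(e_u^{1/2}+\eps e_u\big).
\end{equation}
Let $\omega'=\omega$, or on the half-line an interval $(0,R)$ containing the
support of $r$. We use the inequality
\begin{equation}\label{poinc}
\|h\|_{L^1(\omega')}\le C\big(\|\nabla h\|_{L^1(\omega')}+\|h\|_{L^1(\partial\omega)}\big).
\end{equation}
With \eqref{grad}, it gives $|\int r\Phi(u)|\le\frac12F_\eps(u)+C_\eps$ for small
$\eps$. By \eqref{Gco},
$\|u(x,\cdot)-\chi\|_{L^2}^2\le C(|\Phi(u)|+\ell_\eps+1)$. So along a minimizing
sequence, $u-\chi$ and $\nabla u$ are bounded in $L^2$ over bounded sets of $x$.

Weak lower semicontinuity is clear on $\omega'\times(-\ell_\eps,Y)$. Outside
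$\omega'$ it follows from \eqref{MM}. For the remaining region, apply
\eqref{poinc} to $1-G(u(\cdot,y))$, and use
$2\sigma|\nabla_xG(u)|\le\eps(|\nabla_xu|^2+\eps^{-2}V(u))$. For small $\eps$ we get
\[
\int_{\omega'}\!\int_Y^\infty\Big[|\nabla_xu|^2+\eps^{-2}V(u)-r(1-G(u))\Big]
\ge-C\int_{\partial\omega}\!\int_Y^\infty\big(1-G(w_\eps)\big).
\]
The right side tends to $0$ as $Y\to\infty$. Hence a minimizer $U$ exists.

Its Euler--Lagrange equation is \eqref{EL}. As its Laplacian is bounded and the
data are continuous, $U$ is continuous up to the boundary. Local $L^2$--$L^\infty$
estimates, up to the boundary, show that $U\to1$ as $y\to+\infty$, uniformly for
bounded $x$. On the half-line, $e_U$ is integrable. So \eqref{grad} gives
$\Phi(U)(R)=o(R^{1/2})$, and Lemma~\ref{oned}, applied along $R_j$ with
$e_U(R_j)\to0$, gives \eqref{infty}.
\end{proof}

Proposition~\ref{conv} now yields, for forcings \eqref{r},
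\begin{equation}\label{Ur}
U_\eps^{r_\eps}\to\bam_{\phi^r}\ \text{ in }X,\qquad
\Phi(U_\eps^{r_\eps})\to\phi^r\ \text{ locally uniformly in }\omega .
\end{equation}
With $r_\eps=0$, it also proves the statement on minimizers in
Theorem~\ref{main}.

\begin{lemma}\label{pos}
If $\tF_\eps(u_\eps)\le C_2$ along a sequence $\eps\to0$, then $\Phi(u_\eps)$ is
precompact in $L^1_{\rm loc}(\omega)$.
\end{lemma}

\begin{proof}
Let $r_\eps$ be as in \eqref{r}, with $r=0$. By \eqref{Ur},
\[
\int r_\eps\Phi(u_\eps)\le C_2+F_\eps^*(r_\eps)
\le C_2+\int r_\eps\Phi(U_\eps^{r_\eps})=C_2+o(1).
\]
We may replace $r_\eps$ by $\tau r_\eps$ for any $\tau\in\R$. Hence
\begin{equation}\label{null}
\int r_\eps\Phi(u_\eps)\to0 .
\end{equation}

This is Gelfand's criterion for compactness, and we recall the argument. Let $D$
be a ball compactly contained in $\omega$. Choose $s_\eps\in C_c^\infty(D)$ with
$|s_\eps|\le1$ and $\int s_\eps\Phi(u_\eps)\ge\frac12\|\Phi(u_\eps)\|_{L^1(D)}$. If
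these norms diverged along a subsequence, then
$r_\eps=s_\eps\|\Phi(u_\eps)\|_{L^1(D)}^{-1/2}$ would contradict \eqref{null}.
Next, for any vectors $\xi_\eps\to0$ and any $s_\eps\in C_c^\infty(D)$ with
$|s_\eps|\le1$, the functions $r_\eps=s_\eps(\cdot-\xi_\eps)-s_\eps$ converge
weakly$^*$ to zero. So \eqref{null} gives
$\|\Phi(u_\eps)(\cdot+\xi_\eps)-\Phi(u_\eps)\|_{L^1(D)}\to0$. The
Kolmogorov--Riesz theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: compactness]
Truncating $u_\eps$ at $\pm1$ lowers the energy by at least
$\eps^{-2}\iint_{\{|u_\eps|>1\}}V(u_\eps)$. It therefore changes $u_\eps$ by
$O(\eps)$ in $L^2$, and we may assume $|u_\eps|\le1$. By Lemma~\ref{pos}, we may
also assume $\Phi(u_\eps)\to\phi$ in $L^1_{\rm loc}$.

Let $U_\eps$ minimize $F_\eps$. We have
\[
\tF_\eps(u_\eps\wedge U_\eps)+\tF_\eps(u_\eps\vee U_\eps)=\tF_\eps(u_\eps),
\]
so Lemma~\ref{pos} applies to both terms on the left. By \eqref{Gco},
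\[
\|u_\eps(x,\cdot)-U_\eps(x,\cdot)\|_{L^2}^2
\le C\big[\Phi(u_\eps\wedge U_\eps)-\Phi(u_\eps\vee U_\eps)\big].
\]
Choose profiles $m_\eps$, with values in $[-1,1]$ and equal to $-1$ below the
wall, such that $m_\eps-\bam\to0$ in $H^1(\R)$. The last inequality and
Proposition~\ref{conv} show that
$T_\eps(x)=\|u_\eps(x,\cdot)-m_\eps\|_{L^2}^2$ is locally equi-integrable.

Fix concentric balls $D_t$ with $D_R$ compactly contained in $\omega$, and set
$I(t)=\eps^2\int_{D_t}e_{u_\eps}$. For $R\le s<t\le R+\eps$, let $\eta$ be a
cutoff equal to $1$ on $D_s$ and to $0$ outside $D_t$. Compare $u_\eps$ with
$u_\eps+\eta(m_\eps-u_\eps)$. By \eqref{MM} and the Lipschitz continuity of $f$,
\[
I(s)\le C\big(I(t)-I(s)\big)+C\Big(1+\frac{\eps^2}{(t-s)^2}\Big)
\int_{D_{R+\eps}\setminus D_R}T_\eps+o(1).
\]
The integral tends to zero. Adding $CI(s)$ to both sides, we obtain
\[
I(s)\le\vartheta I(t)+o(\eps^2)(t-s)^{-2}+o(1)
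\]
with a fixed $\vartheta<1$. We now use the iteration lemma
\cite[Chapter~V, Lemma~3.1]{gia}. It states that a bounded $I\ge0$ with
$I(s)\le\vartheta I(t)+P_1(t-s)^{-2}+P_2$ for $R\le s<t\le R'$ satisfies
$I(R)\le C_\vartheta(P_1(R'-R)^{-2}+P_2)$. Hence $I(R)\to0$.

Thus $\mc F(u_\eps(x,\cdot))\to C_V$ in $L^1_{\rm loc}$. By Lemma~\ref{oned},
$\|u_\eps(x,\cdot)-\bam_{\phi(x)}\|_{L^2}^2\to0$ locally in measure. This quantity
is at most $C(T_\eps+1+|\phi|)$, so Vitali's theorem gives $u_\eps\to\bam_\phi$ in
$X$. That $\phi-\phi_*\in\mc H$ is shown with the $\Gamma$-liminf inequality below.
\end{proof}

\section{$\Gamma$-convergence}
\label{sec:7}

\begin{lemma}\label{dual}
For every $r\in C_c^\infty(\omega)$,
$\lim_{\eps\to0}F_\eps^*(r)=\int r\phi_*+\mc G^*(r)$.
\end{lemma}

\begin{proof}
Testing \eqref{Fstar} with a minimizer gives
$F_\eps^*(r')\ge F_\eps^*(r)+\int(r'-r)\Phi(U_\eps^r)$ for all $r,r'$. Since
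$F_\eps^*(0)=0$, for every integer $k\ge1$,
\[
\frac1k\sum_{j=0}^{k-1}\int r\,\Phi\big(U_\eps^{jr/k}\big)\le F_\eps^*(r)
\le\frac1k\sum_{j=1}^{k}\int r\,\Phi\big(U_\eps^{jr/k}\big).
\]
For the same reason, $\int r\phi_*+\mc G^*(r)$ lies between the corresponding sums
with $\phi^{jr/k}$ in place of $\Phi(U_\eps^{jr/k})$. By \eqref{Ur}, these are the
limits of the sums above. They differ by $k^{-1}\int r\psi^r$, and we let
$k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: $\Gamma$-liminf]
Let $u_\eps\to\bam_\phi$ in $X$, with $\phi\in L^1_{\rm loc}$ and
$J=\liminf_\eps\tF_\eps(u_\eps)<+\infty$. Put $\psi=\phi-\phi_*$. Since
$\Phi(u_\eps)\to\phi$ in $L^1_{\rm loc}$, Lemma~\ref{dual} gives
\begin{equation}\label{fen}
J\ge\int r\psi-\mc G^*(r)\qquad\text{for all }r\in C_c^\infty(\omega).
\end{equation}
From $\mc G\ge\sigma\|\cdot\|_{\mc H}^2$ we get
$0\le\mc G^*(r)\le\|r\|_{\mc H'}^2/(4\sigma)$. So $r\mapsto\int r\psi$ is bounded
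for the norm of $\mc H'$, that is, $\psi\in\mc H$. The same bound shows that the
convex function $\mc G^*$ is continuous on $\mc H'$, where $C_c^\infty(\omega)$ is
dense. By the Fenchel--Moreau theorem, the supremum over $r$ in \eqref{fen} equals
$\mc G(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: $\Gamma$-limsup]
First let $\psi\in C_c^\infty(\omega)$, and set
\[
r=-2\sigma\Delta\psi+\beta\lambda e^{-\beta\phi_*}\big(1-e^{-\beta\psi}\big)
\in C_c^\infty(\omega).
\]
By convexity, $\psi^r=\psi$. By \eqref{Ur} and Lemma~\ref{dual}, we have
$U_\eps^r\to\bam_{\phi_*+\psi}$ in $X$ and
\[
\tF_\eps(U_\eps^r)=\int r\,\Phi(U_\eps^r)-F_\eps^*(r)\to\int r\psi-\mc G^*(r)=\mc G(\psi).
\]

It remains to approximate a general $\psi\in\mc H$ in energy. By monotone
convergence, truncations of $\psi$ reduce us to bounded $\psi$. Then there are
uniformly bounded $\psi_j\in C_c^\infty(\omega)$ converging to $\psi$ in $\mc H$.
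In all cases $\lambda e^{-\beta\phi_*}\le Cd^{-2}$. Hence the potential terms in
$\mc G(\psi_j)$ and $\mc G(\psi)$ differ by at most
\[
C\int_\omega d^{-2}|\psi_j-\psi|\,(|\psi_j|+|\psi|),
\]
which tends to zero by Hardy's inequality. Finally
$\|\bam_z-\bam_{z'}\|_{L^2}^2\le4|z-z'|$, so
$\bam_{\phi_*+\psi_j}\to\bam_{\phi_*+\psi}$ in $X$. A diagonal argument completes
the proof.
\end{proof}

\appendix
\section{The half-plane problem}
\label{sec:a}

We prove Proposition~\ref{half} together with the following complement.

\begin{lemma}\label{halfspace}
Let $w$ and $W$ be as in Proposition~\ref{half}.
\begin{itemize}
\item[(a)] Let $U(t,x',y)$, $x'\in\R^{n-1}$, be a continuous $[-1,1]$-valued
solution of $2\Delta U=V'(U)$ in $\{t>0\}$ with $U(0,x',y)=w(y)$. If
$S_M^-\le U\le S_M^+$ for some $M$, then $U=W$.
\item[(b)] The convergence $W(t,\cdot)\to\bam_{z(w)}$ is uniform over sets of data
that are compact for the uniform norm.
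\end{itemize}
\end{lemma}

We use two rigidity theorems. First, a solution of $2\Delta U=V'(U)$ in $\R^2$
with $|U|\le1$, tending uniformly to $\pm1$ as $y\to\pm\infty$, is a translate of
$\bam$ \cite{bhm}. Second, if $\varphi>0$ and $\varsigma$ are smooth on $\R^2$,
$\operatorname{div}(\varphi^2\nabla\varsigma)=0$, and $\varphi\varsigma$ is
bounded, then $\varsigma$ is constant \cite{bcn}, \cite[Proposition~2.1]{ac}.
Taking $\varphi=\bam'$, we see that the bounded solutions of
$2\Delta v=V''(\bam)v$ in $\R^2$ are the multiples of $\bam'$.

\begin{proof}[Proof of Proposition~\ref{half} and Lemma~\ref{halfspace}]
\emph{Step 1: stability.} Let $W$ be any solution of \eqref{W}. By the first
rigidity theorem, $W(t_j,\cdot)$ converges uniformly to a translate of $\bam$
along some sequence $t_j\to\infty$. Hence $U_\eps(x,y)=W(T+x/\eps,y)$ satisfies
\eqref{infty}. Apply Lemma~\ref{comp} with $\ell_\eps=+\infty$, $\lambda=r=L=0$ and
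$\theta_0=z\mp(\sqrt{1+x}-1)$. Evaluate at $x=\eps t$ and let $\eps\to0$. For
$\kappa\le\kappa_0/2$ we obtain
\begin{equation}\label{stab}
\|W(T,\cdot)-\bam_z\|_\infty\le\kappa\quad\Longrightarrow\quad
\sup_{t\ge T}\|W(t,\cdot)-\bam_z\|_\infty\le C\kappa .
\end{equation}
In particular, $W(t,\cdot)$ converges uniformly to some $\bam_z$.

\smallskip\noindent\emph{Step 2: the convergence is exponential.}
Assume $z=0$, and let $\kappa(T)=\sup_{t\ge T}\|W(t,\cdot)-\bam\|_\infty$. It
suffices to show that $\kappa(T+L)\le\kappa(T)/2$ for some $L$ and all large $T$.
Otherwise there are $T_j\to\infty$ and $t_j\ge T_j+j$ such that
\[
v_j=\frac{W(t_j+\cdot,\cdot)-\bam}{\kappa(T_j)}\quad\text{satisfies}\quad
|v_j|\le1\text{ for }t\ge-j,\qquad\|v_j(0,\cdot)\|_\infty\ge\tfrac12 .
\]
We have $2\Delta v_j=c_jv_j$, with $c_j\to V''(\bam)$ uniformly on $\{t\ge-j\}$. By
the second rigidity theorem, a subsequence converges locally uniformly to
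$s\bam'$ for some $s\in\R$. For large $|y|$ the coefficients $c_j$ are uniformly
positive. So the maximum principle gives
$|v_j(0,y)|\le Ce^{-c'\min(|y|,j)}$, and $v_j(0,\cdot)\to s\bam'$ uniformly. In
particular $s\ne0$. Hence
\[
\|W(t_j,\cdot)-\bam_{-s\kappa(T_j)}\|_\infty=o(\kappa(T_j)).
\]
By \eqref{stab}, the same bound holds with $W(t_j,\cdot)$ replaced by its limit
$\bam$. This forces $s=0$, a contradiction.

\smallskip\noindent\emph{Step 3: uniqueness.}
Let $W_1$, $W_2$ solve \eqref{W}, with limits $\bam_{z_1}$, $\bam_{z_2}$. Set
$\tau_0=(z_1-z_2)_+$ and
\[
P_\tau(t,y)=W_1(t,y+\tau)-W_2(t,y),\qquad\tau\ge\tau_0 .
\]
Since $w$ is nondecreasing, $P_\tau\ge0$ at $t=0$. Moreover
$2\Delta P_\tau=c_\tau P_\tau$, where $c_\tau$ is a mean value of $V''$. Choose $Y$
such that $\pm W_i\ge1-\kappa_1$ for $\pm y\ge Y$. There is $c_1>0$ such that
$c_\tau\ge c_1$ on $\{P_\tau<0,\ |y|\ge Y\}$. If $\tau\ge2Y$, this holds on all of
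$\{P_\tau<0\}$, and the maximum principle gives $P_\tau\ge0$.

For small $t_0$ there is a concave $C^2$ function $p(t)$ with values in
$[\frac12,1]$ such that $-2p''\ge1+\max_{[-1,1]}|V''|$ on $[0,t_0]$. Then
$-2p''+c_\tau p$ is uniformly positive on the part of $\{P_\tau<0\}$ outside
$\Sigma=\{t\ge t_0,\ |y|\le Y\}$. Applying the maximum principle to $P_\tau/p$, we
find that $P_\tau\ge0$ on $\Sigma$ implies $P_\tau\ge0$ everywhere.

Suppose $\tau>\tau_0$ and $P_\tau\ge0$. The limit of $P_\tau$ as $t\to\infty$ is
positive, so the strong maximum principle gives $\inf_\Sigma P_\tau>0$. We can
therefore decrease $\tau$ slightly and keep $P_\tau\ge0$. It follows that
$P_{\tau_0}\ge0$.

Suppose now that $\tau_0>0$. Then $P_{\tau_0}\not\equiv0$ at $t=0$, so
$P_{\tau_0}>0$ for $t>0$. The function $I(t)=\int P_{\tau_0}\bam_{z_2}'\,dy$ is
positive, and $I,I'\to0$ as $t\to\infty$. Integration by parts and Step~2 give
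\[
2|I''|=\Big|\int\big(c_{\tau_0}-V''(\bam_{z_2})\big)P_{\tau_0}\bam_{z_2}'\,dy\Big|
\le Ce^{-c't}I .
\]
Integrating twice from infinity, we get
$\sup_{t\ge T}I\le Ce^{-c'T}\sup_{t\ge T}I$. This is absurd for large $T$. Hence
$\tau_0=0$ and $W_1\ge W_2$. By symmetry, $W_1=W_2$.

\smallskip\noindent\emph{Step 4: existence and} (a).
For large $M$, the functions \eqref{S} satisfy $S_M^-\le w\le S_M^+$ at $t=0$. Fix
$k>\max_{[-1,1]}|V''|$. Consider the order preserving iteration
\[
(-2\Delta+k)v_{j+1}=kv_j-V'(v_j),\qquad v_{j+1}=w\text{ at }t=0,\qquad
v_{j+1}\text{ bounded.}
\]
Started from $S_M^-\vee(-1)$ and from $S_M^+\wedge1$, it converges monotonically
to solutions $W^-\le W^+$. They do not depend on $x'$, and any $U$ as in (a) lies
between them.

For large $y$ we have $W^\pm\ge1-\kappa_1$. So any limit of translates along
$y\to+\infty$ is a solution with values in $[1-\kappa_1,1]$, either in the plane or
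in a half-plane with boundary value $1$. By the maximum principle it equals $1$.
The same argument applies as $y\to-\infty$. Thus $W^\pm$ solve \eqref{W}, and they
coincide by Step~3.

\smallskip\noindent\emph{Step 5: continuity and} (b).
Let $w_j\to w$ uniformly. For large $j$, the solutions $W_j$ lie between the same
$S_M^\pm$. They converge locally uniformly to $W$, by (a). Hence
\[
\limsup_j\|W_j(L,\cdot)-\bam_{z(w)}\|_\infty
\le\kappa_0e^{-cL}+\|W(L,\cdot)-\bam_{z(w)}\|_\infty .
\]
By \eqref{stab},
\[
\lim_{L\to\infty}\limsup_j\ \sup_{t\ge L}\|W_j(t,\cdot)-\bam_{z(w)}\|_\infty=0 .
\]
This gives both $z(w_j)\to z(w)$ and (b).
\end{proof}

\end{document}
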